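\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dP}{\mathrm{dP}}
\newcommand{\vol}{\operatorname{vol}}

\title[Stability of zero-sum root twists]{A short proof of slope stability\\
for zero-sum root twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25 (primary); 14J45, 14J60, 32Q20 (secondary)}
\keywords{Toric Fano varieties, tangent bundle, slope stability,
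K\"ahler--Einstein metrics}

\begin{document}

\begin{abstract}
Wuebben associated a smooth toric Fano variety to each multiset of roots of
$A_2$. He proved that its tangent bundle is anticanonically stable when the
multiset is nonempty and has sum zero, and he determined which of these
varieties are K\"ahler--Einstein. This gives stable examples of Picard number
$n+2$ in all dimensions $n\ge4$. We give a short, self-contained proof of the
whole theorem. The slope inequalities come from two changes of variables on
the moment hexagon: a projective reflection, and an affine contraction of a
slice. The K\"ahler--Einstein criterion is read off from one integral whose
integrand has constant sign.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler--Einstein metric on a Fano manifold $X$ makes the tangent bundle
$T_X$ polystable with respect to $-K_X$ \cite{Kobayashi,Lubke}. Stability of
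$T_X$ can also occur without such a metric, as it does for the plane blown up
in two points \cite{Fahlaoui}. For toric $X$, both properties can be read from
the anticanonical polytope. The metric exists precisely when the barycenter is
the origin \cite{Mabuchi,WangZhu}. Stability amounts to a system of
inequalities between facet volumes, which Hering, Nill and S\"u\ss{}
\cite{HNS} derived from the work of Klyachko \cite{Klyachko} and Kool
\cite{Kool}.

These inequalities have been settled in Picard rank two \cite{BDGP,DDK,HNS},
and stability is known for all smooth toric Fano varieties of dimension three
\cite{Steffens}, four \cite{Reynolds}, five and six \cite{Wuebben}. For an
infinite family of growing Picard rank, estimates uniform in the dimension are
needed. Wuebben \cite{Wuebben} obtained them for a family of fibrations
$X(t_1,\dots,t_k)\to(\PP^1)^k$. The fibre is the del Pezzo surface $\dP_3$ of
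degree six, and the $i$-th base direction is twisted by a root $t_i$ of $A_2$
(Definition~\ref{def:twist}). We reprove his main theorem on this family,
\cite[Theorem~1.3]{Wuebben}.

\begin{theorem}[Wuebben; Theorems~\ref{thm:stable} and~\ref{thm:ke}]
\label{thm:intro}
Suppose that $k\ge1$ and that the roots $t_1,\dots,t_k$ of $A_2$ add up to
zero. Then $X=X(t_1,\dots,t_k)$ has $(-K_X)$-stable tangent bundle. It carries
a K\"ahler--Einstein metric exactly when negation or the rotation of order
three preserves the multiset $\{t_1,\dots,t_k\}$. In particular, each
dimension $n\ge4$ contains a smooth toric Fano variety of Picard rank $n+2$
with stable tangent bundle.
\end{theorem}

Stability reduces to three inequalities for a polynomial weight on a hexagon:
one for a root $\gamma$, one for $-\gamma$, and one for the line they span. In
\cite[Lemmas~7.7--7.9]{Wuebben} each has its own argument. The first uses a
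decomposition into rays and a monotonicity argument in an auxiliary parameter.
The other two use moment recurrences and binomial expansions, with separate
cases according to the position of an interval. Together they make up most of
the proof.

We replace these three lemmas by two substitutions. The projective involution
$x\mapsto-4x/(4+x_1)$ proves the first inequality on the whole hexagon at once
(Lemma~\ref{lem:reflection}). Contracting an interval towards its point nearest
the origin shows that the marginal $m$ of the weight satisfies
\[
 \sqrt{2+s}\;m(s)\ \ge\ \sqrt{2-s}\;m(-s)\qquad(0<s<1)
\]
(Lemma~\ref{lem:contraction}), and this yields both remaining inequalities.
Each substitution compares the bases of the powers in the weight, so no power
is ever expanded. The K\"ahler--Einstein criterion follows, in both
directions, from the single identity \eqref{eq:moment}.

\subsection*{Related work}
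The framework is Wuebben's. We take from \cite[Section~7]{Wuebben} the
construction, the description of the polytope, the reduction to hexagon
integrals, the normal form of the weight, its decomposition into layers, and
the integration by parts \eqref{eq:parts}. All are proved again below. Three
further ideas have antecedents there. His Lemma~7.7 ends by comparing two
masses through a one-dimensional involution. His Lemma~7.9 separates a main
term from a boundary term and uses the cubic identity \eqref{eq:cubic}. His
Lemma~7.10 folds the hexagon by its symmetries, and \eqref{eq:moment} is a
shorter version of that argument. The new ingredients are
Lemmas~\ref{lem:reflection} and~\ref{lem:contraction} and the way they are
used. The sliding argument in Lemma~\ref{lem:slide} is the one-dimensional
case of Anderson's inequality \cite{Anderson}.

We know of no proof of Theorem~\ref{thm:intro} other than the original one.
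The subspace concentration theorem of Henk and Linke \cite{HenkLinke} gives
semistability when the barycenter vanishes, so it does not reach the members
of the family that are not K\"ahler--Einstein. That symmetric toric Fano
manifolds are K\"ahler--Einstein goes back to Batyrev and Selivanova
\cite{BS}.

\subsection*{Scope}
We assume only the standard facts stated in Section~\ref{sec:prelim}, and we
use no machine computation. The other results of \cite{Wuebben} (the computer
census in dimensions at most six, the polystability criterion, and the
examples with nonzero twist sum) are not treated here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toric Fano manifolds}
Let $X$ be a smooth toric Fano $n$-fold with fan in a lattice $N$, and let $u$
run over the primitive ray generators. The polytope of $-K_X$ is
$P=\{z:\langle z,u\rangle\ge-1\text{ for all }u\}$. Denote by $P_u$ the facet
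belonging to $u$. We normalize volume on each lattice affine subspace so that
a fundamental domain of its lattice has volume one. The invariant divisor
$D_u$ has anticanonical degree $(n-1)!\vol(P_u)$, and these degrees add up to
$(-K_X)^n=n!\vol(P)$; see \cite{CLS}. Thus the \emph{normalized degrees}
satisfy
\begin{equation}\label{eq:total}
 \delta(u):=\frac{\vol(P_u)}{\vol(P)},\qquad \sum_u\delta(u)=n .
\end{equation}

\subsection{The two criteria}
In this notation the published results we need read as follows.

\begin{proposition}[{\cite[Proposition~1.2]{HNS}}]\label{prop:criterion}
The bundle $T_X$ is $(-K_X)$-stable if and only if
$\sum_{u\in V}\delta(u)<\dim V$ for all subspaces $0\ne V\subsetneq N_\CC$.
\end{proposition}

\begin{proposition}[\cite{Mabuchi,WangZhu}]\label{prop:WZ}
The manifold $X$ is K\"ahler--Einstein if and only if $P$ has barycenter $0$.
\end{proposition}

\section{Root twists of the \texorpdfstring{$\dP_3$}{dP3}-fibration}
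\label{sec:twists}

Let $N_f$ be a lattice with basis $\gamma_1,\gamma_2$, and put
$\gamma_3=-\gamma_1-\gamma_2$. The roots
$R=\{\pm\gamma_1,\pm\gamma_2,\pm\gamma_3\}$ generate the rays of the fan of
$\dP_3$. The rotation $\tau$ of order three permutes the $\gamma_j$
cyclically.

\begin{definition}[{\cite[Definition~7.1]{Wuebben}}]\label{def:twist}
Given $t_1,\dots,t_k\in R$, let $N=N_f\oplus\ZZ^k$ and $n=k+2$. With
$f_1,\dots,f_k$ the standard basis of $\ZZ^k$, set $u_i^+=f_i+t_i$ and
$u_i^-=-f_i$. The toric variety $X=X(t_1,\dots,t_k)$ has one maximal cone for
each choice of two adjacent roots and of one vector from every pair
$\{u_i^+,u_i^-\}$, namely the cone spanned by these $n$ vectors.
\end{definition}

\begin{theorem}[stability]\label{thm:stable}
If $k\ge1$ and $\sum_it_i=0$, then $T_X$ is $(-K_X)$-stable. Hence smooth
toric Fano $n$-folds of Picard rank $n+2$ with stable tangent bundle exist for
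all $n\ge4$.
\end{theorem}

\begin{theorem}[K\"ahler--Einstein criterion]\label{thm:ke}
If $\sum_it_i=0$, then $X$ is K\"ahler--Einstein exactly when the multiset of
twists is preserved by $-1$ or by $\tau$.
\end{theorem}

\subsection*{The polytope and the reduction to the hexagon}
On the real plane dual to $N_f$ write $\ell_t(x)=\langle x,t\rangle$ and
$x_j=\ell_{\gamma_j}(x)$. The polygon of $\dP_3$ is the hexagon
\[
 Q=\{x:\ x_1+x_2+x_3=0,\ |x_j|\le1\},
\]
with edges $E_\rho=Q\cap\{\ell_\rho=-1\}$ for $\rho\in R$. Its area measure
$dx_1\,dx_2$ is invariant under negation and under permutations of the
coordinates. Put
\[
 F=\prod_{i=1}^k(2+\ell_{t_i}),\qquad I=\int_QF,\qquad
 \varphi(t)=\frac1I\int_Q\frac{\ell_t}{2+\ell_t}\,F\quad(t\in R).
\]

\begin{lemma}[the polytope]\label{lem:prism}
The variety $X$ is smooth and Fano, of Picard rank $n+2$. Its normalized
degrees are
\[
 \delta(\rho)=\frac1I\int_{E_\rho}F\quad(\rho\in R),\qquad
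 \delta(u_i^\pm)=\frac{1-\varphi(t_i)}2<1 .
\]
It is K\"ahler--Einstein if and only if $\int_Qx\,F=0$.
\end{lemma}

\begin{proof}
The inequalities $\langle\,\cdot\,,u\rangle\ge-1$ define
\[
 P=\{(x,y):\ x\in Q,\ -1-\ell_{t_i}(x)\le y_i\le1\text{ for all }i\}.
\]
The fibre over $x$ is a box with sides $2+\ell_{t_i}(x)\ge1$, so $P$ has the
face structure of $Q\times[0,1]^k$. At each vertex the facet normals are two
adjacent roots and one vector from each pair $u_i^\pm$, and these form a basis
of $N$. Therefore the vertices are lattice points, the normal fan is the
smooth fan of Definition~\ref{def:twist}, and $-K_X$ is ample. The Picard rank
is $6+2k-n=n+2$.

The box over $x$ has volume $F(x)$. Hence $\vol(P)=I$ and
$\vol(P_\rho)=\int_{E_\rho}F$. The facet of $u_i^\pm$ is the graph of an
integral affine function of the coordinates other than $y_i$, so its volume is
$\int_QF/(2+\ell_{t_i})$. This equals $I(1-\varphi(t_i))/2$, and it is less
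than $I$ because $2+\ell_{t_i}>1$ inside $Q$.

Finally, the box over $x$ has center $(-\ell_{t_i}(x)/2)_i$, which is linear in
$x$. So the barycenter of $P$ vanishes if and only if $\int_QxF$ does, and
Proposition~\ref{prop:WZ} applies.
\end{proof}

\begin{proposition}[reduction]\label{prop:reduction}
The bundle $T_X$ is stable provided that
\begin{enumerate}
\item[(a)] $\varphi(t_i)<0$ for $i=1,\dots,k$, and
\item[(b)] $S_j:=\delta(\gamma_j)+\delta(-\gamma_j)
 -\sum_{i:\,t_i=\pm\gamma_j}\varphi(t_i)<1$ for $j=1,2,3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:criterion} to a proper subspace $V$, which we
may assume contains a ray generator. Let $W=V\cap(N_f)_\CC$. Let $A$ be the
set of $i$ for which $V$ contains both $u_i^+$ and $u_i^-$, and $B$ the set
for which it contains just one. For $i\in A$ we have $t_i=u_i^++u_i^-\in W$.
Projection to $\CC^k$ gives $\dim V\ge\dim W+|A|+|B|$, so
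\[
 \sum_{u\in V}\delta(u)-\dim V\le
 \Bigl[\sum_{\rho\in R\cap W}\delta(\rho)-\sum_{i\in A}\varphi(t_i)-\dim W\Bigr]
 -\sum_{i\in B}\bigl(1-\delta(u_i^\pm)\bigr).
\]
The terms of the last sum are positive. If $W$ contains no root, then $A$ is
empty and $B$ is not, so the right side is negative. If $W=\CC\gamma_j$, the
bracket is at most $S_j-1<0$. If $W=(N_f)_\CC$, then $A$ omits some index
because $V$ is proper. By \eqref{eq:total},
$\sum_{\rho\in R}\delta(\rho)-\sum_{i=1}^k\varphi(t_i)=2$, so the bracket
equals $\sum_{i\notin A}\varphi(t_i)<0$.
\end{proof}

From now on $\sum_it_i=0$. This means that the multiplicity of $\gamma_j$
minus that of $-\gamma_j$ is an integer $d$ independent of $j$. Replacing every
$\gamma_j$ by $-\gamma_j$ if necessary, we assume $d\ge0$. If $q_j$ is the
multiplicity of $-\gamma_j$, then
\begin{equation}\label{eq:normal}
 F=H^dG,\qquad G=\prod_{j=1}^3(4-x_j^2)^{q_j},\qquad
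 H=\prod_{j=1}^3(2+x_j)=8-|x|^2+x_1x_2x_3,
\end{equation}
where $|x|^2=x_1^2+x_2^2+x_3^2$. Both $G$ and $H$ are positive on $Q$.
Permuting the $\gamma_j$ merely permutes the $q_j$. To verify (a) and (b) it
is therefore enough to show
\[
 \varphi(\gamma_1)<0,\qquad \varphi(-\gamma_1)<0,\qquad S_1<1 .
\]

\subsection*{Two changes of variables}

\begin{lemma}[reflection]\label{lem:reflection}
We have $\varphi(\gamma_1)<0$.
\end{lemma}

\begin{proof}
Let $Q_\pm=Q\cap\{\pm x_1>0\}$. For $x\in Q_+$ put
\[
 s=x_1,\qquad \lambda=\frac4{4+s},\qquad \iota(x)=-\lambda x .
\]
The map $\iota$ is the restriction of a projective involution, so it is
injective. Its Jacobian is $\lambda(\lambda+s\,\partial_s\lambda)=\lambda^3$.
As $0<\lambda<1$, it sends $Q_+$ into $Q_-$, and $G(\iota x)\ge G(x)$.

The identity $|x|^2-6x_2x_3=2(x_2-x_3)^2$ gives $x_1x_2x_3\le s|x|^2/6$. Since
$\lambda^3\le\lambda$ and $1-\lambda\ge s/5$, we get
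\[
 H(\iota x)-H(x)=(1-\lambda^2)|x|^2-(1+\lambda^3)x_1x_2x_3
 \ge(1+\lambda)\Bigl(1-\lambda-\frac s6\Bigr)|x|^2\ge0 .
\]
Thus $F(\iota x)\ge F(x)$, and
\[
 \int_{Q_-}\frac{-x_1}{2+x_1}\,F
 \ \ge\ \int_{Q_+}\frac{\lambda s}{2-\lambda s}\,\lambda^3F
 \ =\ \int_{Q_+}\frac{s\,F}{(1+s/4)^3(2-s/2)}
 \ >\ \int_{Q_+}\frac{s}{2+s}\,F .
\]
The last step holds because $(1+s/4)^3(2-s/2)=2+s-s^3/16-s^4/128$.
\end{proof}

For the other two inequalities we use the coordinates $s=x_1$ and
$v=(x_2-x_3)/2$. Then $x_2=v-s/2$ and $x_3=-v-s/2$, the area measure is
$ds\,dv$, and $Q=\{|s|\le1,\ |v|\le1-|s|/2\}$. Moreover
\begin{equation}\label{eq:H}
 H(s,v)=(2+s)\bigl((2-\tfrac s2)^2-v^2\bigr)
       =2(4-s^2)-(2+s)\bigl(v^2-\tfrac{s^2}4\bigr).
\end{equation}
For an even polynomial $\psi(v)$ define
\[
 \langle\psi\rangle_s=\int_{|v|\le1-|s|/2}
 \psi(v)\,(4-x_2^2)^{q_2}(4-x_3^2)^{q_3}\,dv .
\]
This is an even function of $s$, and it is polynomial on $[0,1]$.

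The function equal to $(4-z^2)^q$ for $|z|\le1$ and to $0$ otherwise is a
positive mixture of the indicators of the intervals $[-b,b]$, $0<b\le1$. The
mixing measure has density $2qb(4-b^2)^{q-1}$ and an atom of mass $3^q$ at
$b=1$. Applying this to both factors writes $\langle\psi\rangle_s$ as a mixture
of integrals of $\psi$ over the sets $\{v:|v-s/2|\le b,\ |v+s/2|\le c\}$. The
reflection $v\mapsto-v$ exchanges $b$ and $c$, so we may arrange that
$b\le c$. For $0\le s\le1$ we obtain
\begin{equation}\label{eq:layers}
 \langle\psi\rangle_{\pm s}
 =\int\Bigl(\int_{J_{b,c}(s)}\psi\,dv\Bigr)d\nu(b,c),\qquad
 J_{b,c}(s)=\bigl[\tfrac s2-b,\ \min(\tfrac s2+b,\ c-\tfrac s2)\bigr].
\end{equation}
Here $J_{b,c}(s)$ is empty for $s>b+c$. The measure $\nu$ on
$\{0<b\le c\le1\}$ is finite and positive, depends only on $q_2$ and $q_3$,
and has an atom at $(1,1)$.

\begin{lemma}[sliding]\label{lem:slide}
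If $\psi$ is positive and nonincreasing on $[0,1]$, then
$s\,\partial_s\langle\psi\rangle_s<0$ for $0<|s|<1$.
\end{lemma}

\begin{proof}
By evenness we may take $s>0$. While $s\le c-b$, the interval $J_{b,c}(s)$ has
fixed length and its center $s/2$ moves away from the origin. Afterwards it
shrinks at both ends. So each inner integral in \eqref{eq:layers} is
nonincreasing in $s$. The one at the atom $(1,1)$ has derivative
$-\psi(1-s/2)<0$.
\end{proof}

For an integer $r\ge0$, consider the marginal of $H^rG$,
\[
 m_r(s)=\int_{|v|\le1-|s|/2}H^rG\,dv
       =(4-s^2)^{q_1}\bigl\langle H(s,\cdot)^r\bigr\rangle_s>0 .
\]

\begin{lemma}[contraction]\label{lem:contraction}
For all $r\ge0$ and $0<s<1$,
\[
 \sqrt{2+s}\;m_r(s)\ \ge\ \sqrt{2-s}\;m_r(-s).
\]
\end{lemma}

\begin{proof}
Put $\kappa=\sqrt{(2-s)/(2+s)}\in(0,1)$. By \eqref{eq:layers} it suffices to
prove
\[
 \int_JH(s,v)^r\,dv\ \ge\ \kappa\int_JH(-s,v)^r\,dv
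\]
for each nonempty $J=J_{b,c}(s)$. Note that $H(\pm s,v)>0$ on $J$.

The right endpoint of $J$ is nonnegative, since $s\le b+c\le2c$. So the point
of $J$ nearest the origin is $v_0=\max(0,\frac s2-b)$. Every $v\in J$ is at
most $\frac s2+b$, and therefore
\[
 v_0v\le s^2/4\qquad\text{for all }v\in J,\text{ including }v=v_0 .
\]
The contraction $v\mapsto\tilde v=\kappa v+(1-\kappa)v_0$ maps $J$ into
itself, and
\[
 \tilde v^2=\kappa^2v^2+2\kappa(1-\kappa)v_0v+(1-\kappa)^2v_0^2
 \le\kappa^2v^2+(1-\kappa^2)\frac{s^2}4 .
\]
In other words, $(2+s)(\tilde v^2-s^2/4)\le(2-s)(v^2-s^2/4)$. By \eqref{eq:H}
this says $H(s,\tilde v)\ge H(-s,v)$. Hence
\[
 \int_JH(s,v)^r\,dv\ \ge\ \kappa\int_JH(s,\tilde v)^r\,dv
 \ \ge\ \kappa\int_JH(-s,v)^r\,dv .\qedhere
\]
\end{proof}

\subsection*{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
\emph{Condition} (a). Lemma~\ref{lem:reflection} gives $\varphi(\gamma_1)<0$.
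Lemma~\ref{lem:contraction} implies $(2+s)m_d(s)>(2-s)m_d(-s)$ for $0<s<1$, so
\[
 I\varphi(-\gamma_1)
 =-\int_0^1s\Bigl(\frac{m_d(s)}{2-s}-\frac{m_d(-s)}{2+s}\Bigr)ds<0 .
\]

\emph{Condition} (b). Write $m_d=wK$, where
\[
 w(s)=(2+s)^d(4-s^2)^{q_1},\qquad
 \psi_s(v)=\bigl((2-\tfrac s2)^2-v^2\bigr)^d,\qquad
 K(s)=\langle\psi_s\rangle_s .
\]
The function $K$ is continuous, and polynomial on $[-1,0]$ and on $[0,1]$. The
factor $w$ is the product of the $2+\ell_{t_i}$ with $t_i=\pm\gamma_1$. Hence
$sw'/w$ is the sum of the corresponding quotients $\ell_{t_i}/(2+\ell_{t_i})$.
The edges $E_{\pm\gamma_1}$ are the slices $s=\mp1$. Lemma~\ref{lem:prism} and
integration by parts now give
\begin{equation}\label{eq:parts}
 IS_1=\bigl[swK\bigr]_{-1}^1-\int_{-1}^1sw'K\,ds=I+\int_{-1}^1swK'\,ds .
\end{equation}
For $0<|s|<1$ the chain rule gives
\begin{equation}\label{eq:chain}
 K'(s)=\partial_s\langle\psi_\sigma\rangle_s\big|_{\sigma=s}
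       +\langle\partial_s\psi_s\rangle_s .
\end{equation}
For fixed $\sigma\in[-1,1]$, the polynomial $\psi_\sigma$ is positive and
nonincreasing on $[0,1]$. By Lemma~\ref{lem:slide}, the first term of
\eqref{eq:chain} thus makes a strictly negative contribution to
$\int swK'$. If $d=0$ the second term vanishes, and $S_1<1$ follows.

If $d\ge1$, then by \eqref{eq:H}
\[
 w(s)\langle\partial_s\psi_s\rangle_s=-\frac d2\,(4-s)(2+s)\,m_{d-1}(s).
\]
So the second term of \eqref{eq:chain} contributes
\[
 -\frac d2\int_0^1s\,\Bigl[(4-s)(2+s)\,m_{d-1}(s)
 -(4+s)(2-s)\,m_{d-1}(-s)\Bigr]ds .
\]
The bracket is nonnegative. Indeed, multiply the inequality of
Lemma~\ref{lem:contraction}, with $r=d-1$, by
$(4-s)\sqrt{2+s}\ge(4+s)\sqrt{2-s}$. The latter holds because
\begin{equation}\label{eq:cubic}
 (4-s)^2(2+s)-(4+s)^2(2-s)=2s^3 .
\end{equation}
Again $S_1<1$, and Proposition~\ref{prop:reduction} shows that $T_X$ is stable.

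For the last assertion, write $n-2\ge2$ as a sum of twos and threes. Take a
pair $\gamma_1,-\gamma_1$ for each two and a triple
$\gamma_1,\gamma_2,\gamma_3$ for each three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ke}]
The multiset is preserved by $-1$ exactly when $d=0$, and by $\tau$ exactly
when $q_1=q_2=q_3$. By Lemma~\ref{lem:prism}, we must show that the three
numbers $M_j=\int_Qx_jF$ all vanish in precisely these cases.

Let $C=Q\cap\{x_2<0,\ x_3<0\}$, and let $\pi_j$ exchange $x_1$ and $x_j$, with
$\pi_1$ the identity. The six triangles $\pm\pi_jC$ tile $Q$. Since $H$ is
symmetric and $G$ is even,
\[
 M_1=\int_C\bigl(H(x)^d-H(-x)^d\bigr)\sum_{j=1}^3x_j\,G(\pi_jx)\,dx .
\]
Substituting $x_1=-x_2-x_3$ in the term $j=1$ yields
\begin{equation}\label{eq:moment}
 M_1=\int_C\bigl(H(x)^d-H(-x)^d\bigr)\,G(x)\sum_{j=2,3}x_j
 \biggl[\Bigl(\frac{4-x_j^2}{4-x_1^2}\Bigr)^{q_1-q_j}-1\biggr]dx .
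\end{equation}
If $d=0$ or $q_1=q_2=q_3$, the integrand is zero. So $M_1=0$, and
$M_2=M_3=0$ follows by relabeling.

In every other case, label the roots so that $q_1$ is the largest of the
$q_j$. On $C$ we have $H(x)-H(-x)=2x_1x_2x_3>0$, and $-x_1<x_j<0$ for $j=2,3$.
Thus the first factor in \eqref{eq:moment} is positive. Both square brackets
are nonnegative, and at least one is positive. Hence $M_1<0$.
\end{proof}

\begin{remark}
The twists $\gamma_1,\gamma_2,\gamma_3$ provide a check on the constants. Here
$d=1$, $G=1$ and $I=43/2$, so $(-K_X)^5=5!\,I=2580$, as recorded in
\cite{Wuebben}. The two terms of \eqref{eq:chain} contribute $-19/3$ and
$-5/6$ to \eqref{eq:parts}, which gives $S_1=2/3$. This is the value forced by
symmetry and by the relation $S_1+S_2+S_3=2$, a consequence of
\eqref{eq:total}.
\end{remark}

\section{Observations and open questions}

\subsection{The role of the zero sum}
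Lemma~\ref{lem:prism} and Proposition~\ref{prop:reduction} hold for arbitrary
twists. The zero-sum hypothesis enters only through \eqref{eq:normal}, which
makes the weight a product of even factors and a power of the single cubic
$H$. The substitutions in Lemmas~\ref{lem:reflection}
and~\ref{lem:contraction} are adapted to $H$ and do not depend on $d$. This is
why one estimate serves in every dimension.

\subsection{Open questions}
Our argument does not address two questions raised in
\cite[Section~8]{Wuebben}.
\begin{enumerate}
\item Which multisets of roots with nonzero sum, if any, satisfy
$\int_QxF=0$?
\item Can a smooth toric Fano $n$-fold with anticanonically stable tangent
bundle have Picard rank greater than $n+2$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Anderson}
T.~W. Anderson, \emph{The integral of a symmetric unimodal function over a
symmetric convex set and some probability inequalities}, Proc. Amer. Math.
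Soc. \textbf{6} (1955), 170--176.

\bibitem{BS}
V.~V. Batyrev and E.~N. Selivanova, \emph{Einstein--K\"ahler metrics on
symmetric toric Fano manifolds}, J. Reine Angew. Math. \textbf{512} (1999),
225--236.

\bibitem{BDGP}
I.~Biswas, A.~Dey, O.~Gen\c{c} and M.~Poddar, \emph{On stability of tangent
bundle of toric varieties}, Proc. Indian Acad. Sci. Math. Sci. \textbf{131}
(2021).

\bibitem{CLS}
D.~A. Cox, J.~B. Little and H.~K. Schenck, \emph{Toric varieties}, Grad. Stud.
Math. 124, Amer. Math. Soc., 2011.

\bibitem{DDK}
J.~Dasgupta, A.~Dey and B.~Khan, \emph{Stability of equivariant vector bundles
over toric varieties}, Doc. Math. \textbf{25} (2020), 1787--1833.

\bibitem{Fahlaoui}
R.~Fahlaoui, \emph{Stabilit\'e du fibr\'e tangent des surfaces de del Pezzo},
Math. Ann. \textbf{283} (1989), 171--176.

\bibitem{HenkLinke}
M.~Henk and E.~Linke, \emph{Cone-volume measures of polytopes}, Adv. Math.
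\textbf{253} (2014), 50--62.

\bibitem{HNS}
M.~Hering, B.~Nill and H.~S\"u\ss, \emph{Stability of tangent bundles on smooth
toric Picard-rank-2 varieties and surfaces}, Facets of algebraic geometry,
Vol.~II, London Math. Soc. Lecture Note Ser. 473, Cambridge Univ. Press, 2022;
arXiv:1910.08848.

\bibitem{Klyachko}
A.~A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv.
\textbf{35} (1990), 337--375.

\bibitem{Kobayashi}
S.~Kobayashi, \emph{Differential geometry of complex vector bundles},
Princeton Univ. Press, 1987.

\bibitem{Kool}
M.~Kool, \emph{Fixed point loci of moduli spaces of sheaves on toric
varieties}, Adv. Math. \textbf{227} (2011), 1700--1755.

\bibitem{Lubke}
M.~L\"ubke, \emph{Stability of Einstein--Hermitian vector bundles}, Manuscripta
Math. \textbf{42} (1983), 245--257.

\bibitem{Mabuchi}
T.~Mabuchi, \emph{Einstein--K\"ahler forms, Futaki invariants and convex
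geometry on toric Fano varieties}, Osaka J. Math. \textbf{24} (1987), 705--737.

\bibitem{Reynolds}
W.~Reynolds, thesis, 2023, Appendix~A; cited after \cite{Wuebben}.

\bibitem{Steffens}
A.~Steffens, \emph{On the stability of the tangent bundle of Fano manifolds},
Math. Ann. \textbf{304} (1996), 635--643.

\bibitem{WangZhu}
X.-J. Wang and X.~Zhu, \emph{K\"ahler--Ricci solitons on toric manifolds with
positive first Chern class}, Adv. Math. \textbf{188} (2004), 87--103.

\bibitem{Wuebben}
B.~J. Wuebben, \emph{Slope stability of tangent bundles of smooth toric Fano
varieties}, arXiv:2608.20411, version of September 20, 2026.

\end{thebibliography}

\end{document}
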